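# Exact evaluation of the hierarchical wave functions of the fractional quantum Hall effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate in closed form Read's hierarchical wave functions, in which a quasielectron is a pole of the Jastrow factor and the quasiparticle coordinates are integrated over the surface. The integrals converge absolutely. On the sphere, at every filling $n/(2sn+1)$ and for arbitrarily many electrons, they equal Jain's composite fermion wave functions times an explicit nonzero constant. The equality holds before projection to the lowest Landau level, so the overlap is exactly one. It extends to all composite fermion excited states and to fillings such as $4/11$. On the torus and on closed surfaces of higher genus, the two constructions span the same space.

## I. Introduction

Two families of trial wave functions describe the spin-polarized fractional quantum Hall effect beyond Laughlin's fillings [1]. In the hierarchy [2,3], the quasiparticles of a parent state form a Laughlin state of their own, and one integrates over their positions. In the composite fermion (CF) theory [4], a Slater determinant of filled Landau levels is multiplied by a Jastrow factor. The two constructions predict the same topological quantum numbers [5,6].

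De Souza Batista and Li [7] compared the wave functions on the sphere. For up to six electrons they found overlaps of $0.9993$ or more, and they set the treatment of arbitrary electron numbers as a goal. Their calculations use Laughlin's quasielectron operator. They also considered Read's form of the hierarchy [5], in which a quasielectron is the inverse of a quasihole, but set it aside because of its singularities.

Exact relations were later obtained by changing the quasielectron. Hansson, Hermanns, Regnault and Viefers [8] built a quasilocal operator in conformal field theory that avoids the poles, and wrote the positive Jain series as condensates of it. This approach was extended to quasihole condensates [9] and to the sphere [10]; see the review [11]. Bonderson [12] obtained the CF states on the sphere by condensing quasielectrons defined as coherent states of composite fermions in the next Landau level. In these works the quasielectron is taken from, or designed to match, the CF theory. To our knowledge, Read's original Jastrow integrals have not been evaluated.

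We show here that those integrals need no modification. In the notation of Sec. III, our main result is

$$
\int\prod_{\alpha=2}^{n}d\mu(z^\alpha)\;\Psi_m(z^1)\prod_{\alpha=2}^{n}\frac{\Psi_2(z^\alpha)}{d(z^{\alpha-1},z^\alpha)}
=\pm A\,\Psi_{m-1}(z^1)\,\chi_n(z^1).
\tag{1}
$$

The left side is Read's wave function at level $n$. On the right, $\chi_n$ is the determinant of $n$ filled Landau levels, and $A>0$ is given in Eq. (19). The left side contains no Landau level orbitals. They appear because Cauchy's determinant formula turns the Jastrow factor into a determinant of kernels $1/(z-w)$, and this kernel inverts the Landau level lowering operator.

Section II establishes the required property of the kernel. Section III treats the hierarchical integrals, and Sec. IV the CF wave functions. Section V proves Eq. (1) and its extensions to excited states and other fillings. Surfaces of positive genus are treated in the appendix.

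## II. Landau Levels and the Cauchy Kernel on the Sphere

Let $z=x+iy$ be the projective coordinate, and put

$$
h(z)=1+z\bar z,\qquad d\mu(z)=\frac{dx\,dy}{\pi h(z)^2},\qquad d(z,w)=\frac{z-w}{\sqrt{h(z)h(w)}} .
$$

The total area is one. The modulus $|d(z,w)|\le 1$ is half the chord distance on the unit sphere. By rotational invariance,

$$
\int\frac{d\mu(w)}{|d(z,w)|}=\int_0^\infty\frac{dt}{t^{1/2}(1+t)^{3/2}}=2 .
\tag{2}
$$

A one-particle wave function of flux $\phi\ge0$ is $\psi=h^{-\phi/2}f$, where both $f(z)$ and $z^\phi f(1/z)$ are smooth in the plane. We use the ladder construction of the Landau levels [7,13]. The lowering operator $a_\phi$ maps flux $\phi$ to flux $\phi+2$. Acting on $f$, it and its adjoint are

$$
a_\phi=h^2\partial_{\bar z},\qquad a_\phi^\dagger=-\partial_z+(\phi+2)\frac{\bar z}{h}.
$$

Up to a scale and a shift, the Landau Hamiltonian is $a_\phi^\dagger a_\phi$. Since $\partial_{\bar z}(\bar z/h)=h^{-2}$,

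$$
a_\phi a_\phi^\dagger=a_{\phi+2}^\dagger a_{\phi+2}+\phi+2 .
$$

Level $j$ therefore has energy $\epsilon_j(\phi)=j(\phi+j+1)$ and the orthonormal basis $Y^\phi_{j,l}$, $0\le l\le\phi+2j$, defined by

$$
Y^\phi_{0,l}=\Big[(\phi+1)\binom{\phi}{l}\Big]^{1/2}\frac{z^l}{h^{\phi/2}},
\qquad
Y^\phi_{j+1,l}=\frac{a_\phi^\dagger Y^{\phi+2}_{j,l}}{\sqrt{\epsilon_{j+1}(\phi)}} .
\tag{3}
$$

In particular, $a_\phi Y^\phi_{j+1,l}=\sqrt{\epsilon_{j+1}(\phi)}\,Y^{\phi+2}_{j,l}$. We write $P$ for the projection to the lowest Landau level (LLL).

Now introduce the kernel

$$
G_\phi(z,w)=\frac{(1+z\bar w)^{\phi+1}}{[h(z)h(w)]^{\phi/2}\,(z-w)} .
\tag{4}
$$

The inequality $|1+z\bar w|^2\le h(z)h(w)$ gives

$$
|G_\phi(z,w)|\le \frac1{|d(z,w)|}.
\tag{5}
$$

For $\psi$ of flux $\phi+2$, let $(G_\phi\psi)(z)=\int d\mu(w)\,G_\phi(z,w)\psi(w)$. To find this operator, we compute $G_\phi a_\phi$. It sends $f$ to

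$$
\int\frac{d^2w}{\pi}\,u(w)\,\partial_{\bar w}f(w),
\qquad
u(w)=\Big(\frac{1+z\bar w}{h(w)}\Big)^{\phi+1}\frac1{z-w}.
$$

The derivative of $(1+z\bar w)/h(w)$ with respect to $\bar w$ is $(z-w)/h(w)^2$. Hence

$$
\partial_{\bar w}u=-\pi\delta^2(w-z)+(\phi+1)\frac{(1+z\bar w)^\phi}{h(w)^{\phi+2}} .
$$

We integrate by parts. There is no boundary term, because $uf=O(|w|^{-2})$ at infinity. The result is

$$
f(z)-(\phi+1)\int d\mu(w)\,\frac{(1+z\bar w)^\phi}{h(w)^\phi}f(w).
$$

By Eq. (3), the second term is the LLL projection of $f$. Thus $G_\phi a_\phi=1-P$. Applying this identity to $Y^\phi_{j+1,l}$ gives

$$
G_\phi\,Y^{\phi+2}_{j,l}=\frac{Y^\phi_{j+1,l}}{\sqrt{(j+1)(\phi+j+2)}} .
\tag{6}
$$

So $G_\phi$ raises every orbital by exactly one Landau level.

## III. Hierarchical Wave Functions

From now on a letter without a particle index denotes a set of points. For $z=(z_1,\dots,z_N)$ and $w=(w_1,\dots,w_M)$, write

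$$
\Psi_p(z)=\prod_{i<j}d(z_i,z_j)^p,\qquad d(z,w)=\prod_{i,a}d(z_i,w_a),\qquad d\mu(w)=\prod_a d\mu(w_a).
$$

Empty products are one. Signs written as $\pm$ depend only on orderings, and never on the coordinates.

Consider the state $(p_1,-p_2,\dots,-p_k)$, obtained by successive condensations of quasielectrons. Here $p_1$ is odd, and the other $p_\alpha\ge2$ are even. The set $z^1$ contains the $N_1$ electrons. For $\alpha\geq2$, the set $z^\alpha$ contains $N_\alpha$ quasielectrons. Read's wave function before projection [5,7] is

$$
\Psi^H(z^1)=\int\prod_{\alpha=2}^k d\mu(z^\alpha)\;\Psi_{p_1}(z^1)\prod_{\alpha=2}^k\frac{\Psi_{p_\alpha}(z^\alpha)}{d(z^{\alpha-1},z^\alpha)} .
\tag{7}
$$

The electrons must see flux $\phi$, and each integration variable must see zero flux. With $N_{k+1}=0$, this means

$$
p_1(N_1-1)-N_2=\phi,\qquad p_\alpha(N_\alpha-1)-N_{\alpha+1}=N_{\alpha-1}\quad(\alpha\ge2).
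\tag{8}
$$

We assume $N_1>N_2>\dots>N_k>0$. This holds whenever $N_k\ge 2k-1$, since Eq. (8) gives $N_{\alpha-1}-N_\alpha\ge N_\alpha-N_{\alpha+1}-2$.

Define

$$
B(z;w)=\frac{\Psi_1(z)\Psi_1(w)}{d(z,w)} .
$$

With $z^{k+1}$ empty, the integrand of Eq. (7) is

$$
\Psi_{p_1-1}(z^1)\prod_{\alpha=2}^k\Psi_{p_\alpha-2}(z^\alpha)\;\prod_{\alpha=1}^kB(z^\alpha;z^{\alpha+1}).
\tag{9}
$$

We next write $B$ as a determinant. Put $\varphi=N-M-1\ge0$ and $\Delta(z)=\prod_{i<j}(z_i-z_j)$. The classical Cauchy–Vandermonde formula is

$$
\frac{\Delta(z)\Delta(w)}{\prod_{i,a}(z_i-w_a)}=\pm\det\Big[\,z_i^l\;\Big|\;\frac1{z_i-w_a}\Big].
\tag{10}
$$

The rows are labelled by $i$, and the columns by $l=0,\dots,\varphi$ and $a=1,\dots,M$.

To verify Eq. (10), let $q(t)=\prod_a(t-w_a)$ and multiply row $i$ by $q(z_i)$. The columns become values of the polynomials $t^lq(t)$ and $q(t)/(t-w_a)$, all of degree less than $N$. The determinant is then $\pm\Delta(z)$ times the determinant of their coefficients. The polynomials $t^lq(t)$ are monic of degrees $M,\dots,N-1$, so only the other $M$ polynomials matter. Evaluating these at the points $w_b$ gives a diagonal matrix of determinant $\pm\Delta(w)^2$. Their coefficient determinant is therefore $\pm\Delta(w)$, which proves Eq. (10).

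To pass from Eq. (10) to $B$, multiply row $i$ by $h(z_i)^{-\varphi/2}$ and column $a$ by $h(w_a)^{(\varphi+2)/2}$. Column $a$ now differs from $G_\varphi(z_i,w_a)$ by

$$
[h(z_i)h(w_a)]^{-\varphi/2}\;\frac{(1+w_a\bar w_a)^{\varphi+1}-(1+z_i\bar w_a)^{\varphi+1}}{z_i-w_a}.
$$

The fraction is a polynomial in $z_i$ of degree at most $\varphi$. The difference is thus a combination of the first $\varphi+1$ columns, and can be dropped. Normalizing those columns, we obtain

$$
B(z;w)=\pm\kappa_\varphi\det\big[\,Y^\varphi_{0,l}(z_i)\;\big|\;G_\varphi(z_i,w_a)\big],
\qquad
\kappa_\varphi=\prod_{l=0}^\varphi\Big[(\varphi+1)\binom\varphi l\Big]^{-1/2}.
\tag{11}
$$

This formula settles the question of convergence. Expand each determinant in Eq. (9). Every term is a product of bounded functions and kernels $G$. Each point of $z^{\alpha+1}$ occurs exactly once as the second argument of a kernel, and the first argument of that kernel lies in $z^\alpha$. Integrate the absolute value over $z^k$, then over $z^{k-1}$, and so on. By Eqs. (2) and (5), each point contributes a factor of at most $2$.

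*Hence the integral (7) converges absolutely for all electron positions.* It needs no cutoff, and the integrations may be done in any order.

One step of the integration is now immediate. Let $\psi_1,\dots,\psi_M$ be orbitals of flux $\varphi+2$. Then

$$
\int d\mu(w)\,B(z;w)\det[\psi_b(w_a)]=\pm\kappa_\varphi\,M!\,\det\big[\,Y^\varphi_{0,l}(z_i)\;\big|\;(G_\varphi\psi_b)(z_i)\big].
\tag{12}
$$

Indeed, $B$ is antisymmetric in $w$, so the $M!$ terms of $\det[\psi_b(w_a)]$ contribute equally. In the diagonal term, $w_a$ enters only column $a$ of Eq. (11), and that column can be integrated by itself.

## IV. Composite Fermion Wave Functions

The state with $n$ filled Landau levels at flux $\phi^*\ge0$ has $N=n\phi^*+n^2$ particles. It is

$$
\chi_n=\det\big[Y^{\phi^*}_{j,l}(z_i)\big],\qquad 0\le j<n,\quad 0\le l\le\phi^*+2j .
$$

Jain's wave functions [4] are generated by three operations on an antisymmetric function $\Xi$. The first two are flux attachment and particle-hole conjugation:

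$$
D\Xi=\Psi_2\,\Xi,\qquad (C\Xi)(z)=\int d\mu(w)\,\Psi_1(z\cup w)\,\overline{\Xi(w)} .
\tag{13}
$$

Since $\Psi_1$ lies in the LLL, $C\Xi=CP\Xi$.

The third operation places a filled level underneath a given state. On Slater determinants we define it by

$$
L\det[\psi_b]=\det\big[\,Y^\varphi_{0,l}\;\big|\;G_\varphi\psi_b\big],
\tag{14}
$$

and we extend it linearly. By Eq. (6), $L$ raises each particle by one level and fills the LLL. The factor in Eq. (6) does not depend on $l$. On a state with a definite number of particles in each level, $L$ is therefore the usual operation $\nu\to\nu+1$ of the CF theory, up to an overall constant.

For example, $L\chi_n\propto\chi_{n+1}$. The state $L\Psi_3$ has a filled LLL and a Laughlin state in the next level. The CF wave function at $\nu=n/(2sn+1)$ is $PD^s\chi_n$, and the one at $\nu=4/11$ is $PDL\Psi_3$.

In this notation, Eq. (12) reads

$$
\int d\mu(w)\,\frac{\Psi_1(z)\Psi_1(w)}{d(z,w)}\,\Xi(w)=\pm\kappa_\varphi\,M!\,(L\Xi)(z)
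\tag{15}
$$

for every finite combination $\Xi$ of Slater determinants. *Condensing Read's quasielectrons is the same operation as adding a filled Landau level.*

## V. The Overlaps Between Hierarchical and CF Wave Functions

### A. The Jain series

Take $k=n$, $p_1=m$ and $p_2=\dots=p_n=2$. Put

$$
\phi^*=N_1-N_2-1,\qquad \phi_\alpha=\phi^*+2(\alpha-1).
$$

The conditions (8) become

$$
N_\alpha-N_{\alpha+1}=\phi_\alpha+1,\qquad N_1=n\phi^*+n^2,\qquad\phi=(m-1)(N_1-1)+\phi^* .
\tag{16}
$$

These are the particle number and flux of the CF state, and every $\phi^*\ge0$ occurs. The integrand (9) is $\Psi_{m-1}(z^1)\prod_\alpha B(z^\alpha;z^{\alpha+1})$.

By Eq. (11), the last factor is $\pm\kappa_{\phi_n}$ times the determinant of a filled LLL at flux $\phi_n$. We apply Eq. (12) to $z^n,z^{n-1},\dots,z^2$ in turn. The integration over $z^{\alpha+1}$ supplies the factor $\kappa_{\phi_\alpha}N_{\alpha+1}!$, raises all orbitals present, and adds the LLL of flux $\phi_\alpha$.

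An orbital that enters at flux $\phi^*+2j$ is raised $j$ times. By Eq. (6) it ends as $\lambda_j^{-1/2}Y^{\phi^*}_{j,l}$, where

$$
\lambda_j=\prod_{r=1}^j r\,(\phi^*+2j-r+1)=\frac{j!\,(\phi^*+2j)!}{(\phi^*+j)!}.
\tag{17}
$$

Every orbital of the lowest $n$ levels appears exactly once. We conclude that, *for all $m\geq1$, $n\ge1$ and $\phi^*\ge0$,*

$$
\Psi^H=\pm A\,\Psi_{m-1}\,\chi_n ,
\tag{18}
$$

*with*

$$
A=\prod_{\alpha=1}^n\kappa_{\phi_\alpha}\;N_{\alpha+1}!\;\lambda_{\alpha-1}^{-(N_\alpha-N_{\alpha+1})/2}.
\tag{19}
$$

This is Eq. (1).

For $m=2s+1$, the normalized overlap of $\Psi^H$ with $D^s\chi_n$ has modulus one. Moreover $P\Psi^H=\pm A\,PD^s\chi_n$, so the same is true after projection whenever the projected state is nonzero. The derivation did not use the parity of $m$. Applying Eq. (18) with $m-1$ in place of $m$ therefore also identifies the hard-core versions $\Psi_1P(\Psi^H/\Psi_1)$ and $\Psi_1P(\Psi_{m-2}\chi_n)$.

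As a check, take $m=1$, $n=2$ and $\phi^*=0$. There are four electrons and three quasielectrons, and $A=1/(2\sqrt3)$. The orbitals are the constant and the three spherical harmonics of degree one. Equation (18) then says that $|\Psi^H|$ is nine times the volume of the tetrahedron spanned by the electrons on the unit sphere.

For a regular tetrahedron this value is $8/\sqrt3$. To compute it directly, put the electrons at the roots of $w(w^3-2^{3/2})$. Then

$$
|\Psi^H|=6\,|\Delta(z)|\,\big|\det(c_{r+t})_{r,t=0}^2\big|,\qquad c_r=\int\frac{w^r\,d\mu(w)}{w(w^3-2^{3/2})}.
$$

The only nonzero moments needed are $c_1=-\tfrac23\,2^{-3/2}$ and $c_4=\tfrac13$. With $|\Delta(z)|=24\sqrt3$, we get $6\cdot24\sqrt3/54=8/\sqrt3$, in agreement.

The series $\nu=n/(2sn-1)$ follows by complex conjugation. Conjugating Eq. (18) at $m=1$ and multiplying by $\Psi_{2s}$ gives

$$
\pm A\,\Psi_{2s}\,\bar\chi_n=|\Psi_1(z^1)|^2\,\Psi_{2s-1}(z^1)\int\prod_{\alpha=2}^n d\mu(z^\alpha)\prod_{\alpha=2}^n\frac{\overline{\Psi_2(z^\alpha)}}{\overline{d(z^{\alpha-1},z^\alpha)}} .
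$$

Since $1/\bar d=d/|d|^2$, the right side is a condensate of quasiholes of the Laughlin state $\Psi_{2s-1}$, with positive weight factors included.

### B. Excited states

The correspondence covers every CF Slater determinant. Fix $\phi^*\ge0$ and $n$. For each $\alpha=1,\dots,n$, choose a set $V_\alpha\subset\{0,\dots,\phi_\alpha\}$ of $Q_\alpha$ orbitals to be left empty in level $\alpha-1$. Call the resulting determinant $\chi_V$. Any Slater determinant of the orbitals (3) has this form for large enough $n$.

Replace the first relation in Eq. (16) by

$$
N_\alpha-N_{\alpha+1}=\phi_\alpha+1-Q_\alpha .
$$

Introduce sets $\eta^\alpha$ of $Q_\alpha$ quasiholes, and let $\Psi^H(z^1;\eta)$ be the left side of Eq. (1) with the factor

$$
\prod_{\alpha=1}^n\Psi_1(\eta^\alpha)\,\frac{d(z^\alpha,\eta^\alpha)}{d(z^{\alpha+1},\eta^\alpha)}
\tag{20}
$$

inserted in the integrand. Each of these quasiholes is a zero for group $\alpha$ and a pole for group $\alpha+1$. The integrand is still a pure Jastrow product, equal to

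$$
\pm\Psi_{m-1}(z^1)\prod_{\alpha=1}^nB(z^\alpha\cup\eta^\alpha;\,z^{\alpha+1}).
$$

The factor with index $\alpha$ has $\varphi=\phi_\alpha$. The convergence argument of Sec. III applies uniformly in $\eta$.

Give the quasiholes the LLL wave functions $\Omega_\alpha(\eta^\alpha)=\det[Y^{\phi_\alpha}_{0,l}(\eta^\alpha_c)]_{l\in V_\alpha}$. Then

$$
\int\prod_{\alpha=1}^n d\mu(\eta^\alpha)\,\overline{\Omega_\alpha(\eta^\alpha)}\;\Psi^H(z^1;\eta)=\pm A\prod_{\alpha=1}^n Q_\alpha!\;\Psi_{m-1}\,\chi_V ,
\tag{21}
$$

where $A$ is given by Eq. (19) with the new $N_\alpha$.

To prove this, we work downward from $\alpha=n$ as before. After $z^{\alpha+1}$ is integrated, Eq. (12) gives a Slater determinant in the points $z^\alpha\cup\eta^\alpha$. It contains the whole LLL of flux $\phi_\alpha$, together with orbitals of higher levels. Expand it along the rows belonging to $\eta^\alpha$, and integrate against $\overline{\Omega_\alpha}$. By orthonormality, this deletes the columns $l\in V_\alpha$ of the LLL and supplies $\pm Q_\alpha!$. The surviving orbitals are raised as in Sec. V A, which gives Eq. (21).

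*A quasihole of type $\alpha$ in Eq. (20) is thus exactly a hole in CF level $\alpha-1$.* By linearity, Eq. (21) holds for superpositions as well.

### C. Other fillings

A general hierarchical state is labelled by $(p_1,\xi_2p_2,\dots,\xi_kp_k)$, with $\xi_\alpha=-1$ for quasielectrons and $\xi_\alpha=+1$ for quasiholes. Its filling is

$$
\nu=\cfrac1{p_1+\cfrac{\xi_2}{p_2+\cfrac{\xi_3}{p_3+\cdots}}}\;,
$$

and every $0<\nu\le1$ with odd denominator occurs [2].

Starting from $\Phi_k=\Psi_{p_k}$, define the wave function $\Phi_1$ recursively by

$$
\Phi_\alpha(z)=\Psi_{p_\alpha}(z)\int d\mu(w)\times
\begin{cases}
\Phi_{\alpha+1}(w)\big/d(z,w), & \xi_{\alpha+1}=-1,\\[3pt]
|\Psi_1(w)|^2\;\overline{\Phi_{\alpha+1}(w)}\;d(z,w), & \xi_{\alpha+1}=+1 .
\end{cases}
\tag{22}
$$

In Eq. (8), $-N_{\alpha+1}$ is replaced by $\xi_{\alpha+1}N_{\alpha+1}$. We require $N_\alpha>N_{\alpha+1}$ at each quasielectron step. If all $\xi_\alpha=-1$, then $\Phi_1$ is Eq. (7).

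The positive weight in a quasihole step is a matter of choice. Halperin's normalization [3] gives $|\Psi_1|^{2/m}$ for a parent $\Psi_m$, and the calculations of Ref. [7] omit it. We take $|\Psi_1|^2$, for which the step is the known particle-hole conjugation formula [7,14].

Suppose that $\Phi_{\alpha+1}=\Psi_1\Xi$ with $\Xi$ antisymmetric, as is true for $\alpha+1=k$. In a quasielectron step, Eq. (15) gives $\Phi_\alpha\propto\Psi_{p_\alpha-1}L\Xi$. In a quasihole step, the identity $\Psi_1(z)\,d(z,w)\,\Psi_1(w)=\Psi_1(z\cup w)$ gives $\Phi_\alpha=\Psi_{p_\alpha-1}\,CD\Xi$. For even $p_\alpha$, both results again have the form $\Psi_1\times$(antisymmetric). By induction,

$$
\Phi_1\;\propto\;D^{(p_1-1)/2}\,T_2\,D^{p_2/2-1}\,T_3\cdots T_k\,D^{p_k/2-1}\,\Psi_1 ,
\qquad
T_\alpha=\begin{cases}L,&\xi_\alpha=-1,\\ CD,&\xi_\alpha=+1,\end{cases}
\tag{23}
$$

with a nonzero constant. Examples are listed in Table I.

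In some cases $L$ acts in Eq. (23) on a state without definite Landau level occupations, and then the level-dependent factors of Eq. (6) matter. The CF theory would project such a state first. The corresponding step in Eq. (22) is the replacement $\Phi_\alpha\to\Psi_1P(\Phi_\alpha/\Psi_1)$. The induction holds equally with these projections inserted on both sides. None is needed for the entries of the table.

**Table I.** Hierarchical states and the CF wave functions to which they are proportional, before the final projection.

| $\nu$ | Hierarchy | CF wave function |
|---|---|---|
| 2/5 | $(3,-2)$ | $D\chi_2$ |
| 3/7 | $(3,-2,-2)$ | $D\chi_3$ |
| 2/9 | $(5,-2)$ | $D^2\chi_2$ |
| 2/13 | $(7,-2)$ | $D^3\chi_2$ |
| 4/11 | $(3,-4)$ | $DL\Psi_3$ |
| 7/17 | $(3,-2,-4)$ | $DL^2\Psi_3$ |
| 5/13 | $(3,-2,+2)$ | $DLC\Psi_3$ |
| 2/7 | $(3,+2)$ | $DC\Psi_3$ |
| 3/11 | $(3,+2,-2)$ | $DCD\chi_2$ |
| 5/17 | $(3,+2,+2)$ | $DCDC\Psi_3$ |

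## VI. Conclusions

Read's hierarchical integrals and Jain's wave functions are the same functions, at every level of the positive Jain series and for arbitrarily large systems. The poles are integrable, and they are what generates the higher Landau levels. The identity also covers the excited states. Together with particle-hole conjugation, it gives an exact correspondence at every odd-denominator filling below one.

The wave functions compared numerically in Ref. [7] use $\bar d=|d|^2/d$ in place of $1/d$, and omit the weight in quasihole steps. Their integrands differ from ours only by positive factors. Those factors account for the small departures from one reported there between the hierarchical and the corresponding CF states. We have not determined how these departures grow with the number of electrons. Nor do we address when an LLL projection vanishes; our identities show only that it vanishes for one construction exactly when it does for the other.

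## Appendix: Hierarchical Wave Functions on Closed Surfaces

Let $X$ be a closed Riemann surface of genus $g\ge1$ and constant curvature. Its area element is $d\mu=\rho\,dx\,dy/\pi$, its canonical bundle is $\omega$, and its Jacobian is $J$. Both constructions now give a space of ground states. We show that the two spaces coincide.

### 1. Landau levels and the Cauchy determinant

A one-particle wave function is a section of a holomorphic line bundle $\mathcal L$, whose degree is the flux. The lowering operator $a=\rho^{-1}\partial_{\bar z}$ maps sections of $\mathcal L$ to sections of $\mathcal L\omega^{-1}$. If $\deg\mathcal L>2g-2$, then $H^1(\mathcal L)=0$. In that case $a$ is onto, and its kernel has a basis $s_l$ of $\deg\mathcal L+1-g$ holomorphic sections.

For a constant field, level $j$ consists of $(a^\dagger)^j$ applied to the holomorphic sections of $\mathcal L\omega^{-j}$, and $a$ lowers $j$ by one [7,13]. If $\deg\mathcal L\omega^{-j}>2g-2$ for all $j<n$, a dimension count shows that the lowest $n$ levels span $\ker a^n$. We write $\chi_n(\mathcal L)$ for the Slater determinant of this space.

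Since $H^1(\mathcal L)=0$, for each $w$ there is a meromorphic section $G(z,w)$ of $\mathcal L$ whose only pole is $1/(z-w)$. It is unique up to the $s_l$. We choose it to depend smoothly on $w$, in which it is a section of $\omega\mathcal L^{-1}$. The associated integral operator satisfies $aG=1$.

For $N=\deg\mathcal L+1-g+M$, put

$$
B_{\mathcal L}(z;w)=\det\big[\,s_l(z_i)\;\big|\;G(z_i,w_a)\big].
\tag{A1}
$$

This determinant does not depend on the choice of $G$. Locally $G$ can be chosen holomorphic in $w$ away from its pole, so $B_{\mathcal L}$ is meromorphic in all variables.

The analogue of Eq. (10) is Fay's identity, also known as the bosonization formula [15]. It states that

$$
\operatorname{div}B_{\mathcal L}=\sum_{i<j}[z_i=z_j]+\sum_{a<b}[w_a=w_b]-\sum_{i,a}[z_i=w_a]+\Theta_{\mathcal L}.
\tag{A2}
$$

Here $\Theta_{\mathcal L}$ is the pullback of the theta divisor of $\mathrm{Pic}^{g-1}X$ under $(z,w)\mapsto\mathcal L(\sum w_a-\sum z_i)$. The case $M=0$ describes $\chi_1(\mathcal L)$.

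We define $L$ as in Eq. (14). Equation (12) holds with $\kappa=1$, by the same proof. Since $aG=1$ and $as_l=0$, the operation $L$ is injective. If the $\psi_b$ form a basis of $\ker a^j$, then the $s_l$ and $G\psi_b$ form a basis of $\ker a^{j+1}$. Hence

$$
L\,\chi_j(\mathcal L\omega^{-1})\propto\chi_{j+1}(\mathcal L).
\tag{A3}
$$

### 2. Equality of the two spaces

Fix a state $(p_1,-p_2,\dots,-p_k)$ and an electron bundle $\mathcal E$ of degree $\phi$. Let $K$ be the tridiagonal matrix with diagonal entries $p_\alpha$ and off-diagonal entries $-1$. The conditions (8) become

$$
\sum_\beta K_{\alpha\beta}N_\beta+p_\alpha(g-1)=\phi\,\delta_{\alpha1}.
$$

We assume $N_k\ge2g-1$. These conditions give $N_{\alpha-1}-N_\alpha\ge N_\alpha-N_{\alpha+1}$, so all the differences are at least $2g-1$.

By a *hierarchical integrand* we mean a meromorphic section $I$ on $\prod_\alpha X^{N_\alpha}$ with the following properties.

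- It is a section of $\mathcal E$ in each electron coordinate, and a function of the other coordinates.
- It is antisymmetric in $z^1$, and symmetric within each other group.
- It vanishes to order at least $p_\alpha$ when two points of $z^\alpha$ meet.
- Its only poles are simple ones, where a point of $z^\alpha$ meets a point of $z^{\alpha+1}$.

On the torus these are the Jastrow factors times center-of-mass theta functions considered in Ref. [16].

We first construct special integrands. Put $r_1=p_1-1$ and $r_\alpha=p_\alpha-2$ for $\alpha\ge2$. Choose bundles $\mathcal L_\alpha$ of degree $N_\alpha-N_{\alpha+1}+g-1$, and bundles $\mathcal M_{\alpha1},\dots,\mathcal M_{\alpha r_\alpha}$ of degree $N_\alpha+g-1$, such that

$$
\mathcal L_1\prod_t\mathcal M_{1t}\cong\mathcal E,\qquad
\mathcal L_\alpha\prod_t\mathcal M_{\alpha t}\cong\mathcal L_{\alpha-1}\,\omega^{-1}\quad(\alpha\ge2).
\tag{A4}
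$$

The degrees are consistent by the flux conditions, and all exceed $2g-2$. The $\mathcal M_{\alpha t}$ may be chosen freely, and they determine the $\mathcal L_\alpha$.

Let $D_\alpha$ be the product of the determinants $\chi_1(\mathcal M_{\alpha t})$. By Eqs. (A2) and (A4),

$$
I_0=\prod_{\alpha=1}^kD_\alpha(z^\alpha)\,B_{\mathcal L_\alpha}(z^\alpha;z^{\alpha+1})
\tag{A5}
$$

is a hierarchical integrand. We call it a *product integrand*. Its integral over $z^2,\dots,z^k$ converges absolutely by the argument of Sec. III. By Eq. (12), the integral is a nonzero multiple of

$$
D_1\,L\,D_2\,L\cdots L\,D_k\,\chi_1(\mathcal L_k)\neq0 .
\tag{A6}
$$

We now show that the product integrands span all hierarchical integrands. The first step is the reduction to the Jacobian that is used for Laughlin states in Ref. [17].

Let $Z_\alpha\in J$ be the Abel–Jacobi image of $z^\alpha$, with $Z_{k+1}=0$. By Eq. (A2), the divisor of $I_0$ is the prescribed sum of diagonals plus the pullback of a divisor $\Gamma$ on $J^k$. For each $\alpha$, the divisor $\Gamma$ contains one translate of the theta divisor in the variable $Z_\alpha-Z_{\alpha+1}$, and $r_\alpha$ translates in the variable $Z_\alpha$. Its class is thus given by the positive definite matrix $K$. So $\Gamma$ is ample, and $H^0(J^k,\mathcal O(\Gamma))$ has dimension $(\det K)^g$.

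For any integrand $I$, the ratio $I/I_0$ is a meromorphic function, symmetric in each group, with poles bounded by the pullback of $\Gamma$. Since $N_\alpha\ge2g-1$, each symmetric power of $X$ is a bundle of projective spaces over $J$. The ratio is holomorphic on the fibers outside $\Gamma$, and hence constant on them. Therefore $I\mapsto I/I_0$ identifies the integrands with $H^0(J^k,\mathcal O(\Gamma))$.

The theta group of $\mathcal O(\Gamma)$ consists of the lifts of those translations of $J^k$ that preserve this bundle. By Mumford's theorem [18], the theta group of an ample line bundle acts irreducibly on its space of sections. It therefore suffices to show that this group preserves the span of the product integrands.

Let a product integrand correspond to a section with zero divisor $\Gamma'$. An element of the theta group maps this section to one whose zero divisor $\Gamma''$ is a translate of $\Gamma'$. Thus $\Gamma''$ is again a sum of theta divisors of the kind described above. It belongs to a product of the form (A5), built from other bundles of the same degrees.

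Since $\Gamma''$ is linearly equivalent to $\Gamma$, this new product and $I_0$ are sections of isomorphic bundles on $\prod_\alpha X^{N_\alpha}$. Restricting to one coordinate in each group shows that the new bundles satisfy Eq. (A4). The transformed section is therefore a multiple of a product integrand, as required.

It follows that *every hierarchical integrand is absolutely integrable, and the hierarchical wave functions form exactly the span of the CF wave functions* (A6).

For the Jain series, $r_\alpha=0$ for $\alpha\ge2$, and Eq. (A4) gives $\mathcal L_\alpha\cong\mathcal L_1\omega^{1-\alpha}$. By Eq. (A3), the space of hierarchical wave functions is

$$
\operatorname{span}\big\{\chi_1(\mathcal M_1)\cdots\chi_1(\mathcal M_{m-1})\,\chi_n(\mathcal L)\;:\;\mathcal M_1\cdots\mathcal M_{m-1}\,\mathcal L\cong\mathcal E\big\},
\tag{A7}
$$

with the degrees fixed as above. These are Jain's products, with the boundary twists distributed among the factors in all possible ways. For CF wave functions on the torus, see Ref. [19].

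### 3. The torus

Keski-Vakkuri and Wen [16] found $\det K$ independent integrands on the torus. They expected the integrated wave functions to remain independent. For quasielectron hierarchies, before projection, this now follows.

Put $q=\det K$. The flux conditions give $N_1/\phi=q'/q$, where $q'$ is the minor of $K$ without its first row and column. The three-term recursion for tridiagonal determinants shows that $q'$ and $q$ are coprime.

The space of integrals has dimension at most $q$, and it is nonzero by Eq. (A6). Translating all coordinates by $1/\phi$ of either period preserves $\mathcal E$, the measure and the space of integrands. The two resulting magnetic translations commute up to $e^{\pm2\pi iq'/q}$. The dimension is therefore a multiple of $q$, and so it equals $q$.

## References

1. R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).
2. F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).
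3. B. I. Halperin, Phys. Rev. Lett. **52**, 1583 (1984).
4. J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989); Phys. Rev. B **41**, 7653 (1990).
5. N. Read, Phys. Rev. Lett. **65**, 1502 (1990).
6. B. Blok and X. G. Wen, Phys. Rev. B **42**, 8133 (1990); **42**, 8145 (1990); **43**, 8337 (1991).
7. C. L. de Souza Batista and D. Li, *Analytic calculations of trial wave functions of the fractional quantum Hall effect on the sphere*, preprint CBPF-NF-0411/96 (1996).
8. T. H. Hansson, M. Hermanns, N. Regnault and S. Viefers, Phys. Rev. Lett. **102**, 166805 (2009); T. H. Hansson, M. Hermanns and S. Viefers, Phys. Rev. B **80**, 165330 (2009).
9. J. Suorsa, S. Viefers and T. H. Hansson, Phys. Rev. B **83**, 235130 (2011).
10. T. Kvorning, arXiv:1302.3808.
11. T. H. Hansson, M. Hermanns, S. H. Simon and S. F. Viefers, Rev. Mod. Phys. **89**, 025005 (2017).
12. P. Bonderson, Phys. Rev. Lett. **108**, 066806 (2012).
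13. R. Iengo and D. Li, Nucl. Phys. B **413**, 735 (1994).
14. S. M. Girvin, Phys. Rev. B **29**, 6012 (1984).
15. J. D. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Mathematics 352 (Springer, 1973), Chap. II; L. Alvarez-Gaumé, J.-B. Bost, G. Moore, P. Nelson and C. Vafa, Commun. Math. Phys. **112**, 503 (1987).
16. E. Keski-Vakkuri and X. G. Wen, Int. J. Mod. Phys. B **7**, 4227 (1993); see also D. Li, *ibid.* **7**, 2655 and 2779 (1993).
17. S. Klevtsov and D. Zvonkine, Phys. Rev. Lett. **128**, 036602 (2022).
18. D. Mumford, Invent. Math. **1**, 287 (1966), Sec. 1.
19. M. Hermanns, arXiv:1304.4486; S. Pu, Y.-H. Wu and J. K. Jain, arXiv:1708.08816.
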